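\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Weyl}{\mathrm{Weyl}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title{Curvature and the orbital stability of Schr\"odinger solitons on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

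\begin{document}

\begin{abstract}
We study high-frequency solitons of the focusing nonlinear Schr\"odinger equation on Riemannian manifolds, in all dimensions $d\geq2$ and for all energy-subcritical powers. No symmetry is imposed on the manifold or on the perturbations. Apart from equality cases, orbital stability is decided by the Hessian of the scalar curvature at the concentration point and, in the $L^2$-critical case, by one further curvature invariant. We prove that all coefficients of this invariant are positive. It follows that constant nonzero curvature destabilizes the critical soliton, while suitable negatively curved metrics stabilize it. This answers a question of Borthwick, Donninger, Lenzmann, and Marzuola. On warped products we also treat the equality cases, by comparing the Taylor series of the warping function with a universal series.
\end{abstract}

\maketitle

\section{Introduction}
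\noindent Let $(M,g)$ be a Riemannian manifold of dimension $d\geq 2$. The focusing nonlinear Schr\"odinger equation
\begin{equation}
\label{eq:NLS}
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0,\qquad 1<p<1+\tfrac{4}{d-2},
\end{equation}
formally conserves the mass $\|\psi\|_{L^2}^2$ and the energy $\frac12\|\nabla\psi\|_{L^2}^2-\frac{1}{p+1}\|\psi\|_{L^{p+1}}^{p+1}$. By a \emph{soliton} of frequency $\omega>0$ we mean a real $u\in H^1(M)\setminus\{0\}$ with
\begin{equation}
\label{eq:sol}
-\Delta u+\omega u=|u|^{p-1}u,
\end{equation}
so that $e^{i\omega t}u$ solves Eq.~\eqref{eq:NLS}. On $\R^d$ with $\omega=1$ there is a unique positive radial soliton $Q$ \cite{Kwo89}. It is orbitally stable if and only if $p$ lies below the $L^2$-critical exponent $p_c:=1+\frac4d$, see \cite{Caz03}.

Borthwick, Donninger, Lenzmann, and Marzuola \cite{BDLM} constructed solitons of large frequency on a class of warped products and analyzed the linearized operator on radial functions. For $p\neq p_c$ they recovered the Euclidean picture. For $p=p_c$ they showed that the presence of a positive eigenvalue is governed by the Vakhitov--Kolokolov quantity, whose sign they examined for $d=2$ by a formal expansion and numerics. They asked whether the geometry can stabilize the critical soliton \cite[Remark 1.9]{BDLM}.

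\subsection{Main results}
We study nonlinear stability under arbitrary $H^1$ perturbations. The following is assumed throughout.

\begin{hypothesis}
\label{hyp:M}
The manifold $(M,g)$ is smooth, connected, complete, and without boundary. Its Ricci curvature is bounded below, and the volumes of its unit balls are bounded away from zero.
\end{hypothesis}

This includes all closed manifolds and all manifolds considered in \cite{BDLM}, see Section \ref{sec:warped}. A \emph{solution} of Eq.~\eqref{eq:NLS} is a weakly continuous map $\psi:[0,T)\to H^1(M,\C)$ that satisfies the equation in the sense of distributions and whose energy never exceeds its initial value. Solutions exist for all data in $H^1$ and can be continued as long as they stay bounded (Lemma \ref{lem:weak}). We do not need uniqueness.

\begin{definition}
A soliton $u$ is \emph{stable} if for each $\eta>0$, all solutions that start close enough to $u$ in $H^1$ stay within $H^1$-distance $\eta$ of the circle $\{e^{i\vartheta}u\}$. It is \emph{unstable} if there are $\eta>0$ and data arbitrarily close to $u$ for which no solution stays, for all $t\geq0$, within distance $\eta$ of the larger set $\{e^{i\vartheta}u\circ\gamma:\vartheta\in\R,\ \gamma\text{ an isometry}\}$.
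\end{definition}

\begin{definition}
Solitons $u_n$ with frequencies $\omega_n\to\infty$ \emph{concentrate} at $o\in M$ if there are points $x_n\to o$ such that, with $r_n:=\dist(x_n,\cdot)$,
\[ \big\|\omega_n^{-\frac1{p-1}}u_n-\chi(r_n)Q(\sqrt{\omega_n}\,r_n)\big\|_{H^1(M,\omega_ng)}\to0. \]
Here $\chi$ is any smooth cut-off with small support that equals $1$ near $0$.
\end{definition}

We write $S$ for the scalar curvature and $\Ric^\circ$ for the trace-free Ricci tensor. The critical case is governed by the function
\begin{equation}
\label{eq:kappa}
\kappa:=\beta_1\Delta S+\beta_2S^2+\beta_3|\Ric^\circ|^2+\beta_4|\Weyl|^2.
\end{equation}
The constants $\beta_j$ depend only on $d$ and are given in Eq.~\eqref{eq:beta}. The last two terms are absent if $d=2$.

\begin{theorem}[Concentrating solitons]
\label{thm:ex}
If solitons $u_n$ concentrate at $o$, then $\nabla S(o)=0$ and $u_n>0$ for large $n$. If in addition $p=p_c$, then
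\[ \|u_n\|_{L^2(M)}^2=\|Q\|_{L^2(\R^d)}^2+\kappa(o)\omega_n^{-2}+o(\omega_n^{-2}). \]
Conversely, at each nondegenerate critical point of $S$ there is a concentrating family $u_\omega$, defined for all large $\omega$. Any sequence that concentrates there satisfies $u_n=u_{\omega_n}$ for large $n$.
\end{theorem}

The linearization of Eq.~\eqref{eq:NLS} at a positive soliton $u$ is generated by
\[ \mc L:=\begin{pmatrix}0&\mc L_-\\-\mc L_+&0\end{pmatrix},\qquad
\mc L_-:=-\Delta+\omega-u^{p-1},\qquad \mc L_+:=-\Delta+\omega-pu^{p-1}. \]

\begin{theorem}[Orbital stability]
\label{thm:stab}
Let $u_n$ concentrate at $o$ and consider the quadratic form
\[ \mc H:=\begin{pmatrix}-\nabla^2S(o)&0\\0&\sigma\end{pmatrix}\text{ on }T_oM\times\R,\qquad
\sigma:=\begin{cases}1,&p<p_c,\\-\kappa(o),&p=p_c,\\-1,&p>p_c.\end{cases} \]
Then the following holds for large $n$.
\begin{itemize}
\item If $\mc H$ is positive definite, then $u_n$ is stable.
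\item If $\mc H$ has a negative eigenvalue, then $u_n$ is unstable and $\mc L$ has a positive eigenvalue.
\item If $\mc H$ is nondegenerate, the number of positive eigenvalues of $\mc L$, counted with geometric multiplicity, equals the Morse index of $\mc H$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sign of the coefficients]
\label{thm:sign}
In every dimension, all coefficients in Eq.~\eqref{eq:kappa} are positive. Moreover,
\[ \frac{\beta_2}{\beta_1}\geq\frac{1}{d^2(d-1)(d+2)}. \]
\end{theorem}

Thus, for $p=p_c$, every part of the curvature tensor at $o$ works against stability, and only concavity of $S$ works in its favor.

In the setting of \cite{BDLM} we can also decide the cases where $\mc H$ is degenerate. Let $M=\R^d$ carry the metric $dr^2+A(r)^2g_{\mathbb S^{d-1}}$, where $A$ is smooth, odd, and positive for $r>0$, with Taylor series
\[ A(r)\sim r+\sum_{j\geq1}c_jr^{2j+1}. \]
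For large $\omega$ there is a radial soliton $u_\omega$ that concentrates at the pole. It coincides with the soliton of \cite{BDLM} with $\alpha^2=\omega$ whenever the latter is defined.

\begin{theorem}[Stability on warped products]
\label{thm:warped}
If $p>p_c$, then $u_\omega$ is unstable for large $\omega$. If $p\leq p_c$, there is a sequence $(\gamma_j)_{j\geq2}$, independent of $A$, with the following property. Suppose that the numbers
\[ c_j-\gamma_jc_1^j,\qquad j=2,3,\dots, \]
do not all vanish. Then, for large $\omega$, $u_\omega$ is stable if the first nonzero one is positive and unstable if it is negative.

For $p<p_c$ we have $\gamma_j=\frac{6^j}{(2j+1)!}$, which are the values for constant curvature. For $p=p_c$ the $\gamma_j$ depend only on $d$, and
\[ \gamma_2=\frac3{10}+\frac{9d(d-1)}{5(d+2)}\,\frac{\beta_2}{\beta_1}\geq\frac3{10}+\frac{9}{5d(d+2)^2}. \]
\end{theorem}

\begin{corollary}
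\label{cor:main}
Let $p=p_c$ and $d\geq2$.
\begin{itemize}
\item Solitons that concentrate at a point where $\Delta S\geq0$ and $\Rm\neq0$ are eventually unstable. This applies to every point of hyperbolic space and of the round sphere.
\item There are warped products of negative sectional curvature, satisfying the hypotheses of \cite{BDLM}, on which $u_\omega$ is stable for all large $\omega$.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem:radial}
If $p<p_c$ and only radial solutions are admitted, our proof shows that $u_\omega$ is stable for every $A$ and large $\omega$. This is the nonlinear version of the subcritical result in \cite{BDLM}. Theorem \ref{thm:warped} shows that it can fail for nonradial perturbations.
\end{remark}

\begin{remark}
Three matters are left open. Theorem \ref{thm:stab} is silent if $\mc H$ is semidefinite and singular. Theorem \ref{thm:warped} omits one Taylor series for each value of $c_1$. Finally, apart from Remark \ref{rem:allfreq}, the conclusions concern large frequencies. In particular, we do not prove that the positive solitons on $\H^d$, $d\geq4$, are unstable at \emph{every} frequency when $p\geq p_c$.
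\end{remark}

\subsection{Further related results}
On closed manifolds, Byeon and Park \cite{ByePar05} showed that least energy solitons concentrate at maxima of $S$. Micheletti and Pistoia \cite{MicPis09} constructed solitons at stable critical points of $S$. The existence statement in Theorem \ref{thm:ex} and the coefficient $\rho_1$ in Lemma \ref{lem:coeff} are essentially theirs, and the underlying reduction goes back to Floer and Weinstein \cite{FloWei86}.

On $\H^2$ and $\H^3$, Banica and Duyckaerts \cite{BanDuy15} proved instability at all frequencies for $p\geq p_c$. Goel and Gupta \cite{GoeGup26} recently studied the mass of the positive soliton on $\H^d$, $d\geq3$, as a function of $\omega$. They found the sign of its derivative for large $\omega$ when $p\neq p_c$, and their asymptotics leave it undetermined when $p=p_c$. By Eq.~\eqref{eq:dmass} below, it is negative in every dimension.

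Theorem \ref{thm:stab} has Euclidean precedents in which an external potential replaces $-S$. We mention Oh \cite{Oh89} and, for the critical power, Fukuizumi \cite{Fuk05}. Critical problems with a variable coefficient in front of the nonlinearity were treated by Fibich and Wang \cite{FibWan03} and by Lin, Wei, and Yao \cite{LinWeiYao10}. The link between stability and a constrained Morse index is classical \cite{Wei86,GSS87,GSS90,Gri88}, see also \cite{LinZen22}. We prove the version we need in Section \ref{sec:stab}, since dispersive estimates are not available under Hypothesis \ref{hyp:M}.

\section{Preliminary transformations}

\subsection{The Euclidean operator}
On $\R^d$ we write $r=|y|$ and $L:=-\Delta+1-pQ^{p-1}$. The real $L^2$ pairing is denoted by $(\cdot|\cdot)$. We use the following known facts \cite{GNN81,Wei85,Kwo89,CGNT07}.
\begin{itemize}
\item $Q\simeq\langle r\rangle^{-\frac{d-1}2}e^{-r}$, and each derivative of $Q$ is $O(Q)$.
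\item $L$ has exactly one negative eigenvalue, which is simple with a radial eigenfunction. Its kernel is spanned by $\partial_1Q,\dots,\partial_dQ$.
\item If $p=p_c$, then $L\geq0$ on the orthogonal complement of $Q$.
\end{itemize}
We set
\[ k_j:=\int r^jQ'^2\,dy,\qquad m_j:=\int r^jQ^2\,dy,\qquad n_j:=\int r^jQ^{p+1}\,dy. \]
The radial derivative of $\frac12Q'^2-\frac12Q^2+\frac1{p+1}Q^{p+1}$ equals $-\frac{d-1}rQ'^2$. An integration by parts thus gives
\begin{equation}
\label{eq:poho}
\frac{k_j}2-\frac{m_j}2+\frac{n_j}{p+1}=\frac{d-1}{d+j}k_j,\qquad\text{i.e.,}\qquad
\frac{k_j}2+\frac{m_j}2-\frac{n_j}{p+1}=\frac{j+1}{d+j}k_j.
\end{equation}

Let $\mc P$ be the space of smooth functions each of whose derivatives is $O(\langle r\rangle^Ne^{-r})$ for some $N$, which may depend on the derivative. If $f_1,\dots,f_k\in\mc P$, then $Q^{p-k}f_1\cdots f_k\in\mc P$. Moreover, $w\in H^1$ and $Lw\in\mc P$ imply $w\in\mc P$. Indeed, for $N\geq1$ we have $L(r^Ne^{-r})\geq r^{N-1}e^{-r}$ for large $r$. So the maximum principle bounds $w$, and interior estimates bound its derivatives.

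Fix a radial $\zeta\in C_c^\infty(\R^d)$ with $\zeta\geq0$ and $\zeta\not\equiv0$, and put
\[ \zeta_j:=\zeta\,\partial_jQ,\qquad X:=\{w\in H^1(\R^d):(w|\zeta_j)=0\text{ for }j=1,\dots,d\}. \]
The matrix $(\partial_iQ|\zeta_j)$ is a positive multiple of the identity. Hence, for each $f\in\mc P$ there is a unique $w\in X\cap\mc P$ with $Lw-f\in\operatorname{span}\{\zeta_j\}$. If $f$ is even, then $w$ is even and $Lw=f$. In this case we write $w=L^{-1}f$.

\subsection{Moving the center and the scale}
Solitons are the critical points in $u$ of the action
\[ I(u,\omega):=\int_M\Big(\tfrac12|\nabla u|^2+\tfrac\omega2|u|^2-\tfrac1{p+1}|u|^{p+1}\Big)dv_g. \]
Fix $o\in M$ and a small $\delta>0$, and identify the ball $B(o,4\delta)$ with a ball in $\R^d$ by normal coordinates $x$. We extend the coordinate frame at $o$ to a smooth orthonormal frame. For $\xi$ near $o$, this lets us regard $\exp_\xi$ as a map on $\R^d$. Let $G(\xi,x)$ be the matrix of $\exp_\xi^*g$.

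Let $z=(\xi,s)$ range over a small closed ball $U$ around $(0,1)\in\R^{d+1}$, and define a diffeomorphism of $M$ by
\[ \Phi_z(x):=x+\chi_1(|x|)\big[\exp_\xi(s^{-1/2}x)-x\big]. \]
Here $\chi_1=1$ on $[0,2\delta]$ and $\chi_1=0$ on $[3\delta,\infty)$, and $\Phi_z$ is the identity outside $B(o,3\delta)$. For small $\eps>0$ we set
\[ \omega:=s\eps^{-2},\qquad \tau:=\omega^{-1/2},\qquad T_zw:=\omega^{\frac1{p-1}}w\circ\Phi_z^{-1},\qquad\theta:=\frac{p+1}{p-1}-\frac d2>0. \]
Note that $\theta-1$ has the sign of $p_c-p$. We have
\begin{equation}
\label{eq:J}
I(T_zw,\omega)=\omega^\theta J_\eps(z,w),
\end{equation}
where $J_\eps(z,\cdot)$ is the action with frequency $1$ for the metric $\omega\Phi_z^*g$. In the coordinates $y=x/\eps$, this metric has the matrix $G(\xi,\tau y)$ for $|y|<2\delta/\eps$.

We consider $J_\eps$ on the real space $H_\eps:=H^1(M,\eps^{-2}g)$, with norm $\|\cdot\|$. Hypothesis \ref{hyp:M} implies the embedding $W^{1,1}(M)\subset L^{d/(d-1)}(M)$, see \cite[Chapter 3]{Heb99}. By scaling, its constant for $\eps^{-2}g$ is uniform in $\eps\leq1$. Hence so is the constant of $H_\eps\subset L^{p+1}$. The metrics $\omega\Phi_z^*g$ are uniformly equivalent to $\eps^{-2}g$, and their $z$-derivatives are bounded with respect to it. Consequently, with $\nu:=\min\{\frac12,p-1\}$,
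\begin{equation}
\label{eq:unif}
\begin{gathered}
\text{each derivative }\partial_z^\beta D_w^kJ_\eps\text{ with }k\leq2\text{ is bounded and $\nu$-H\"older continuous}\\
\text{on bounded subsets of }U\times H_\eps,\text{ uniformly in }\eps.
\end{gathered}
\end{equation}

Finally, for $f\in\mc P$ we put $[f]:=\chi(|y|/\log^2\eps)f(y)$ and regard $[f]$ as a function on $M$. All errors caused by this cut-off are $O(\eps^N)$ for every $N$. We define $X_\eps\subset H_\eps$ by the conditions $\int w\zeta_j\,dy=0$.

\section{Existence of solitons}

\subsection{Analysis of the second variation}

\begin{lemma}
\label{lem:coer}
There is a $c>0$ such that for small $\eps$, $z\in U$, and $\|w-[Q]\|\leq c$, the form $B:=D_w^2J_\eps(z,w)$ satisfies $B([Q],[Q])\leq-c$ and
\[ B(\phi,\phi)\geq c\|\phi\|^2\quad\text{for all }\phi\in X_\eps\text{ with }\int\phi\,[Q]^p\,dy=0. \]
In particular, $B|_{X_\eps}$ has Morse index one and a uniformly bounded inverse.
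\end{lemma}

\begin{proof}
By \eqref{eq:unif} we may take $w=[Q]$. Since $LQ=-(p-1)Q^p$, we have $B([Q],[Q])\to(LQ|Q)<0$. The same identity and the spectral properties of $L$ show that $L$ is positive definite on $\{\phi\in X:(\phi|Q^p)=0\}$.

Suppose that the lower bound fails. Then there are $\eps_n\to0$, $z_n\in U$, and admissible unit vectors $\phi_n$ with $\limsup B(\phi_n,\phi_n)\leq0$. In the coordinates $y$, a subsequence converges weakly in $H^1_{\rm loc}$ to some $\phi\in X$ with $(\phi|Q^p)=0$. By Rellich's theorem and the decay of $Q$, the potential term of $B(\phi_n,\phi_n)$ converges to $-p\int Q^{p-1}\phi^2$. Lower semicontinuity gives $(L\phi|\phi)\leq0$, so $\phi=0$. Then the potential term tends to zero, while the remaining part of $B(\phi_n,\phi_n)$ is $\gtrsim1$. This is a contradiction. The last assertion follows from the min-max principle.
\end{proof}

\subsection{The reduced action}
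We need two derivatives of the reduced action to high accuracy, although the nonlinearity may have little smoothness. We obtain them by interpolation.

\begin{proposition}
\label{prop:R}
For small $\eps$ and $z\in U$ there is a unique $w_\eps(z)\in X_\eps$, in a ball of fixed small radius around $[Q]$, such that $D_wJ_\eps(z,w_\eps(z))$ vanishes on $X_\eps$. The function $R_\eps(z):=J_\eps(z,w_\eps(z))$ belongs to $C^2(U)$, and for every $N$,
\begin{equation}
\label{eq:R}
R_\eps(\xi,s)=\sum_{j=0}^N\eps^{2j}s^{-j}\rho_j(\xi)+O(\eps^{2N+2})\quad\text{in }C^2(U).
\end{equation}
Here $\rho_j(\xi)$ is a universal polynomial in the Taylor coefficients of $G(\xi,\cdot)$. It is homogeneous of weight $2j$ if coefficients of degree $i$ are given weight $i$. Furthermore, there are $q_j=q_j(\xi,\cdot)\in X\cap\mc P$ such that for every $N$,
\begin{equation}
\label{eq:w}
\|w_\eps(z)-[Q_N]\|\lesssim\eps^{N+1},\qquad Q_N:=Q+\sum_{j=1}^N\tau^jq_j.
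\end{equation}
\end{proposition}

\begin{proof}
Insert the formal series $w=Q+\sum\tau^jq_j$ into
\[ \sqrt{\det G}\,\big(-\Delta_Gw+w-w^p\big),\qquad G=G(\xi,\tau y), \]
and expand in $\tau$. The coefficient of $\tau^j$ has the form $Lq_j-f_j$, where $f_j\in\mc P$ is built from $q_1,\dots,q_{j-1}$. We choose $q_j\in X\cap\mc P$ such that this coefficient lies in $\operatorname{span}\{\zeta_i\}$. By induction, $q_j$ has parity $(-1)^j$ in $y$. It is also a polynomial of weight $j$ in the Taylor coefficients of $G(\xi,\cdot)$, with values in $\mc P$.

On the support of the cut-off we have $|Q_N-Q|\leq\frac12Q$ for small $\eps$. So Taylor's formula applies there, with remainders bounded by $\eps^{N+1}\langle y\rangle^Ce^{-|y|}$. Thus $D_wJ_\eps(z,[Q_N])$ has norm $O(\eps^{N+1})$ on $X_\eps$. In view of Lemma \ref{lem:coer} and \eqref{eq:unif}, the contraction mapping principle yields $w_\eps(z)$, its uniqueness, and Eq.~\eqref{eq:w}.

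By the implicit function theorem, $w_\eps$ is $C^1$ with uniformly bounded derivative. Hence $R_\eps$ is $C^2$ and
\begin{equation}
\label{eq:schur}
D^2R_\eps=J_{zz}-J_{zw}J_{ww}^{-1}J_{wz},
\end{equation}
where the $w$-derivatives of $J=J_\eps$ are taken in $X_\eps$. Together with \eqref{eq:unif}, this bounds $R_\eps$ in $C^{2,\nu}(U)$ uniformly in $\eps$.

Next, $R_\eps(z)=J_\eps(z,[Q_N])+O(\eps^{N+1})$. We expand the right-hand side in $\tau$, and the odd powers drop out by parity. This proves Eq.~\eqref{eq:R} in $C^0(U)$, for every $N$. Now apply the inequality
\[ \|f\|_{C^2}\lesssim\|f\|_{C^0}^{\nu/(2+\nu)}\|f\|_{C^{2,\nu}}^{2/(2+\nu)} \]
to the remainder of an expansion of much higher order. This gives Eq.~\eqref{eq:R} in $C^2(U)$.
\end{proof}

Let $1+\sum_{j\geq1}\Theta_j(\xi)r^{2j}$ be the Taylor series of the mean of $\sqrt{\det G(\xi,\cdot)}$ over the sphere of radius $r$. Gray's formula \cite{Gra73} for the volume of small geodesic balls states that
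\begin{equation}
\label{eq:gray}
\Theta_1=-\frac S{6d},\qquad\Theta_2=\frac{-3|\Rm|^2+8|\Ric|^2+5S^2-18\Delta S}{360\,d(d+2)}.
\end{equation}

\begin{lemma}
\label{lem:coeff}
With $F:=\frac13\Ric_\xi(y,y)Q'(r)/r$ we have
\[ \rho_0=\frac{k_0}d,\qquad\rho_1=-\frac{k_2}{2d(d+2)}S,\qquad\rho_2=\frac{5k_4}{d+4}\Theta_2-\frac12(L^{-1}F|F). \]
\end{lemma}

\begin{proof}
By the Gauss lemma, $|\nabla Q|_G=|Q'|$. Thus, Eq.~\eqref{eq:poho} gives the asymptotic series
\begin{equation}
\label{eq:JQ}
J_\eps(z,[Q])\sim\frac{k_0}d+\sum_{j\geq1}\frac{2j+1}{d+2j}k_{2j}\Theta_j\tau^{2j}.
\end{equation}
We have $\Delta_GQ=\Delta Q+Q'\partial_r\log\sqrt{\det G}$ and $\sqrt{\det G}=1-\frac{\tau^2}6\Ric_\xi(y,y)+O(\tau^3r^3)$. So the first variation at $[Q]$ is $\tau^2[F]+O(\tau^3)$. Hence $q_1=0$ and $q_2=-L^{-1}F$. A second order Taylor expansion in $w$ now yields
\[ R_\eps(z)=J_\eps(z,[Q])-\tfrac12\tau^4(L^{-1}F|F)+o(\tau^4).\qedhere \]
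\end{proof}

\subsection{Critical points and Morse indices}
For a soliton $u$ we denote by $n_-(u)$ and $n_0(u)$ the Morse index and the nullity of the form $(\mc L_+v|v)$ on $\{v\in H^1(M,\R):(v|u)=0\}$.

\begin{lemma}
\label{lem:index}
For small $\eps$, the function $u:=T_zw_\eps(z)$ is a soliton of frequency $\omega$ if and only if $\partial_\xi R_\eps(z)=0$. In this case $u>0$ and
\begin{equation}
\label{eq:mass}
\|u\|_{L^2}^2=2\partial_\omega(\omega^\theta R_\eps).
\end{equation}
Moreover, $n_-(u)$ and $n_0(u)$ are the Morse index and the nullity of the matrix $D^2(s^\theta R_\eps)(z)$.
\end{lemma}

\begin{proof}
The function $w:=w_\eps(z)$ solves a subcritical elliptic equation with a smooth source, so $w\in C^2$. The maps $\Phi_z$ are the identity outside a compact set. Hence $z'\mapsto T_{z'}w$ is $C^1$ with values in $H^1$.

Define $Z_i\in H_\eps$ by $\partial_{\xi_i}(T_zw)=T_zZ_i$, with $w$ held fixed. On the support of $\zeta$ we have $\eps Z_i=-\sum_kB_{ik}(z)\partial_{y_k}Q+o(1)$ in $L^2$, where the matrix $(B_{ik}(z))$ is close to the identity. Thus $Z_1,\dots,Z_d$ span a complement of $X_\eps$ in $H_\eps$. By Eq.~\eqref{eq:J}, $\partial_{\xi_i}R_\eps(z)=D_wJ_\eps(z,w)Z_i$. This proves the first claim.

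Now let $u$ be a soliton. Differentiating Eq.~\eqref{eq:J} in $s$ gives Eq.~\eqref{eq:mass}. Testing the equation with the negative part $w_-$ gives $\|w_-\|^2\lesssim\|w_-\|_{L^{p+1}}^{p-1}\|w_-\|^2$. Since $\|w_-\|_{L^{p+1}}\lesssim\eps$, we get $w_-=0$, and $u>0$ by the strong maximum principle.

The pair $(u,\omega)$ is a critical point of the $C^2$ function $(v,\omega')\mapsto I(v,\omega')-\frac{\omega'}2\|u\|_{L^2}^2$, with Hessian
\[ \mathfrak q(v,\dot\omega):=(\mc L_+v|v)+2\dot\omega(u|v). \]
The plane spanned by $(u,0)$ and $(0,1)$ has signature $(1,1)$. On its $\mathfrak q$-orthogonal complement we have $(v|u)=0$ and $\mathfrak q=(\mc L_+v|v)$. So $\mathfrak q$ has index $1+n_-(u)$ and nullity $n_0(u)$.

For $\dot z=(\dot\xi,\dot s)\in\R^{d+1}$ and $\phi\in X_\eps\cap C_c^\infty$, the curve
\[ t\mapsto\big(T_{z+t\dot z}(w+t\phi),\ \omega+t\eps^{-2}\dot s\big) \]
is $C^1$ in $H^1\times\R$. By the property of the $Z_i$ just shown, its initial velocity extends to an isomorphism $\R^{d+1}\times X_\eps\to H^1\times\R$. The curve starts at a critical point, so its $C^1$ regularity suffices to compare second order Taylor expansions in Eq.~\eqref{eq:J}. By density, the Hessian of $\omega^\theta J_\eps$ on $\R^{d+1}\times X_\eps$ is therefore the pull-back of $\mathfrak q$.

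The $X_\eps$-block of this Hessian is invertible with index one, by Lemma \ref{lem:coer}. As in Eq.~\eqref{eq:schur}, its Schur complement is $D^2(\omega^\theta R_\eps)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $u_n$ concentrate at $o$, and put $\eps=\omega_n^{-1/2}$ and $W_n(\xi):=T_{(\xi,1)}^{-1}u_n$. By assumption, $\|W_n(x_n)-[Q]\|\to0$. Hence $W_n(x_n+\eps\eta)\to Q(\cdot+\eta)$ in $L^2_{\rm loc}$, uniformly for $|\eta|\leq1$. The map $\eta\mapsto\big((Q(\cdot+\eta)|\zeta_j)\big)_j$ has a nondegenerate zero at the origin. By Brouwer's degree there are points $\xi_n=x_n+o(\eps)$ with $W_n(\xi_n)\in X_\eps$.

A shift of size $o(\eps)$ changes the profile by $o(1)$ in $H_\eps$, so we still have $\|W_n(\xi_n)-[Q]\|\to0$. The uniqueness in Proposition \ref{prop:R} gives
\begin{equation}
\label{eq:un}
u_n=T_{(\xi_n,1)}w_\eps(\xi_n,1),\qquad\xi_n\to0.
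\end{equation}
By Lemma \ref{lem:index}, $u_n>0$ and $\partial_\xi R_\eps(\xi_n,1)=0$. Since
\[ \eps^{-2}\big(R_\eps(\cdot,1)-\rho_0\big)\to-\frac{k_2}{2d(d+2)}S\quad\text{in }C^2, \]
we obtain $\nabla S(o)=0$.

If $o$ is a nondegenerate critical point of $S$, then $R_\eps(\cdot,1)$ has exactly one critical point in a fixed small neighborhood of $0$, and this point tends to $0$. This proves existence and uniqueness.

Finally, let $p=p_c$, so that $\theta=1$. Then Eqs.~\eqref{eq:mass} and \eqref{eq:R} give
\[ \|u_n\|_{L^2}^2=2\rho_0-2\rho_2(\xi_n)\eps^4+O(\eps^6). \]
The identities $2\rho_0=\|Q\|_{L^2}^2$ and $-2\rho_2=\kappa$ are computed in Section \ref{sec:crit}.
\end{proof}

\section{Orbital stability of the soliton}
\label{sec:stab}

\subsection{The linearized operator}
Let $u$ be a positive soliton of any frequency $\omega>0$. In this section $\|\cdot\|$ is the norm of $H^1(M)$, and $Y:=\{f\in H^1(M,\R):(f|u)=0\}$.

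Since $u\in L^{p+1}$, multiplication by $u^{p-1}$ is compact from $H^1$ to $H^{-1}$. For $f\in C_c^\infty$ we have $(\mc L_-f|f)=\int u^2|\nabla(f/u)|^2$. Hence $\mc L_-\geq0$ with kernel $\R u$, and $\mc L_-$ is coercive on $Y$. We let $\mc L_-^{-1}$ take values in $Y$. Then $(\mc L_-^{-1}f|f)$ is the square of an equivalent Hilbert norm on $\{f\in H^{-1}:(f|u)=0\}$.

In this Hilbert space, $(\mc L_+f|f)$ is a closed semibounded form with domain $Y$. It is a compact perturbation of a coercive form, so its essential spectrum is positive. Let $-\lambda_j^2$, with $\lambda_j\geq0$ and $j=1,\dots,n_-(u)+n_0(u)$, be its nonpositive eigenvalues. Let $e_j\in Y$ be orthonormal eigenvectors and set $e_j^*:=\mc L_-^{-1}e_j$. Then
\begin{equation}
\label{eq:ej}
(e_i|e_j^*)=\delta_{ij},\qquad\mc L_+e_j+\lambda_j^2e_j^*\in\R u.
\end{equation}
Moreover, $\mc L_+$ is coercive on $\{f\in Y:(f|e_j^*)=0\text{ for all }j\}$.

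For $\lambda>0$, the equation $\mc L(f_1,f_2)=\lambda(f_1,f_2)$ is equivalent to
\[ f_1\in Y,\qquad \mc L_+f_1+\lambda^2\mc L_-^{-1}f_1\in\R u,\qquad f_2=-\lambda^{-1}\mc L_+f_1. \]
So $\mc L$ has exactly $n_-(u)$ positive eigenvalues.

\subsection{The nonlinear flow}

\begin{proposition}
\label{prop:dyn}
If $n_-(u)=n_0(u)=0$, then $u$ is stable. If $n_-(u)\geq1$, then $u$ is unstable.
\end{proposition}

\begin{proof}
We abbreviate $I=I(\cdot,\omega)$. Let $\psi$ be a solution that starts close to $u$, and write
\[ \psi=e^{i\vartheta}(u+v),\qquad\vartheta:=\arg\int\psi u,\qquad v=v_1+iv_2, \]
so that $v_2\in Y$. By Lemma \ref{lem:weak}, $\|v(t)\|_{L^{p+1}}$ is continuous. As long as it is at most $1$, expanding the action gives
\[ \|v\|^2\lesssim\big(I(\psi(0))-I(u)\big)_++\|v\|_{L^{p+1}}^2. \]
Thus $\|v\|$ is small and $\vartheta$ is well defined up to the first time at which $\|v\|_{L^{p+1}}$ reaches a fixed small number $\eta$. We work on this time interval, where
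\begin{gather*}
I(\psi)-I(u)=\tfrac12(\mc L_+v_1|v_1)+\tfrac12(\mc L_-v_2|v_2)+o(\|v\|^2),\\
2(v_1|u)=\|\psi\|_{L^2}^2-\|u\|_{L^2}^2-\|v\|_{L^2}^2.
\end{gather*}
With $a_j:=(v_1|e_j^*)$ and $b_j:=(v_2|e_j)$, coercivity yields
\begin{equation}
\label{eq:lyap}
\|v\|^2\lesssim\sum_ja_j^2+\big(I(\psi(0))-I(u)\big)_++\big|\|\psi(0)\|_{L^2}^2-\|u\|_{L^2}^2\big|.
\end{equation}
If $n_-(u)=n_0(u)=0$, the sum is empty. Then $\eta$ is never reached for data close enough to $u$, and $u$ is stable.

Now suppose that $\lambda_1>0$. For small $\mu>0$ we take as initial datum the positive multiple of $u+\mu(e_1+\frac i2\lambda_1e_1^*)$ that has the same mass as $u$. The normalizing factor is $1+O(\mu^2)$, so
\[ I(\psi(0))-I(u)=-\tfrac38\lambda_1^2\mu^2+o(\mu^2)<0. \]
By Eq.~\eqref{eq:lyap}, $\|v\|^2\lesssim\sum a_j^2$. We also have $(v_1|u)=O(\|v\|^2)$. For almost every $t$, Eq.~\eqref{eq:NLS} reads, in $H^{-1}$,
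\[ \dot v_1=\mc L_-v_2+(\dot\vartheta-\omega)v_2+o(\|v\|),\qquad
\dot v_2=-\mc L_+v_1-(\dot\vartheta-\omega)(u+v_1)+o(\|v\|). \]
Pairing the second equation with $u$ gives $\dot\vartheta-\omega=O(\|v\|)$. Hence, by Eq.~\eqref{eq:ej},
\[ \dot a_j=b_j+o(\|v\|),\qquad\dot b_j=\lambda_j^2a_j+o(\|v\|). \]
Let $\lambda$ be the smallest positive $\lambda_j$, and set
\[ P_+:=\sum_{\lambda_j>0}(b_j+\lambda_ja_j)^2,\qquad
P_-:=\sum_{\lambda_j>0}(b_j-\lambda_ja_j)^2+\sum_{\lambda_j=0}\big(b_j^2+\tfrac{\lambda^2}4a_j^2\big). \]
Then $P_++P_-\simeq\|v\|^2$, and
\[ \dot P_+\geq2\lambda P_+-o(\|v\|^2),\qquad\dot P_-\leq\tfrac\lambda2P_-+o(\|v\|^2). \]
For small $\eta$ it follows that $\frac{d}{dt}(P_+-P_-)\geq\lambda(P_+-P_-)$. Initially, $P_+-P_-=2\lambda_1^2\mu^2+o(\mu^2)>0$. So every global solution with this datum reaches $\|v\|_{L^{p+1}}=\eta$ at a finite time. At this time $\|v\|\simeq\eta$ and $P_+\geq P_-$, whence $\sqrt{P_+(v)}\geq c\eta$ with $c$ independent of $\eta$ and $\mu$.

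It remains to take the isometries into account. Let $u+\tilde v$ be any complex solution of Eq.~\eqref{eq:sol} with the same mass as $u$ and with $\|\tilde v\|\lesssim\eta$. Then $\mc L_+\tilde v_1$ and $\mc L_-\tilde v_2$ are $o(\eta)$ in $H^{-1}$, and $(\tilde v_1|u)=O(\eta^2)$. Pairing with $e_j$ and $e_j^*$ gives $\sqrt{P_+(\tilde v)}=o(\eta)$. Since $\sqrt{P_+}$ is a continuous seminorm, $\|v-\tilde v\|\gtrsim\eta$. So at the time found above, $\psi$ has distance $\gtrsim\eta$ from all functions $e^{i\vartheta}u\circ\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Eq.~\eqref{eq:un} and Lemma \ref{lem:index}, we have to study the Hessian at $(\xi_n,1)$ of
\[ s^\theta R_\eps=s^\theta\rho_0+\eps^2s^{\theta-1}\rho_1(\xi)+\eps^4s^{\theta-2}\rho_2(\xi)+O(\eps^6). \]
If $p\neq p_c$, we multiply it on both sides by $\diag(\eps^{-1},\dots,\eps^{-1},1)$. The result converges to $\diag\big(\nabla^2\rho_1(o),\theta(\theta-1)\rho_0\big)$.

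If $p=p_c$, then $\theta=1$ and the mixed derivatives are $O(\eps^4)$. We use $\diag(\eps^{-1},\dots,\eps^{-1},\eps^{-2})$ instead and obtain the limit $\diag\big(\nabla^2\rho_1(o),2\rho_2(o)\big)$, where $2\rho_2=-\kappa$.

In both cases the limit is congruent to $\mc H$. So for large $n$, $n_-(u_n)$ is at least the index of $\mc H$. If $\mc H$ is nondegenerate, equality holds and $n_0(u_n)=0$. The theorem follows from Proposition \ref{prop:dyn} and the eigenvalue count preceding it.
\end{proof}

\section{The critical case}
\label{sec:crit}

\subsection{The curvature invariant}
In this section $p=p_c$. On functions $f(r)Y(y/r)$, with $Y$ a spherical harmonic of degree two, $L$ acts on $f$ as $L_2:=L+2dr^{-2}$. This operator is positive definite. Put
\[ K:=\frac{k_4}{d+4},\qquad\Sigma_0:=\big(L^{-1}(rQ')\big|rQ'\big),\qquad\Sigma_2:=\big(L_2^{-1}(rQ')\big|rQ'\big). \]
We have $F=\frac13\big(\frac Sd+\Ric^\circ(\frac yr,\frac yr)\big)rQ'$, and the spherical mean of $\Ric^\circ(\frac yr,\frac yr)^2$ is $\frac2{d(d+2)}|\Ric^\circ|^2$. Thus
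\[ (L^{-1}F|F)=\frac{\Sigma_0}{9d^2}S^2+\frac{2\Sigma_2}{9d(d+2)}|\Ric^\circ|^2. \]
We insert
\[ |\Rm|^2=|\Weyl|^2+\tfrac4{d-2}|\Ric^\circ|^2+\tfrac2{d(d-1)}S^2,\qquad|\Ric|^2=|\Ric^\circ|^2+\tfrac1dS^2 \]
into Eq.~\eqref{eq:gray}. Lemma \ref{lem:coeff} then gives $-2\rho_2=\kappa$, with
\begin{equation}
\label{eq:beta}
\begin{aligned}
\beta_1&:=\frac K{2d(d+2)},&\beta_2&:=\frac1{9d^2}\Big(\Sigma_0-\frac{5d-7}{4(d-1)}K\Big),\\
\beta_4&:=\frac K{12d(d+2)},&\qquad\beta_3&:=\frac2{9d(d+2)}\Big(\Sigma_2-\frac{2d-7}{2(d-2)}K\Big).
\end{aligned}
\end{equation}
Clearly $\beta_1,\beta_4>0$. The other two coefficients involve cancellations, and we need precise information on the moments of $Q$.

\subsection{Moments of the ground state}
For the rest of this section we divide Lebesgue measure by $\|Q\|_{L^2}^2$, so that $m_0=1$. We write $m:=m_2$. Testing the equation for $Q$ with $r^jQ$ gives
\[ n_j=k_j+m_j-\tfrac12j(d+j-2)m_{j-2}. \]
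Together with Eq.~\eqref{eq:poho}, this yields
\[ \frac{j(d+1)+2}{d+j}k_j=m_j+\frac{dj(d+j-2)}4m_{j-2}. \]
For $j=0,2,4$ we obtain
\begin{equation}
\label{eq:mom}
\begin{aligned}
k_0&=\tfrac d2,&k_2&=\tfrac14(2m+d^2),&m_4&=(4d+6)K-d(d+2)m,\\
n_0&=\tfrac{d+2}2,&\quad n_2&=\tfrac14(6m+d^2-4d),&\quad n_4&=5(d+2)K-(d+2)^2m.
\end{aligned}
\end{equation}
In particular, $2\rho_0=\|Q\|_{L^2}^2$ in the original normalization. The function $\Lambda Q:=rQ'+\frac d2Q$ satisfies
\[ L\Lambda Q=-2Q,\qquad(\Lambda Q|Q)=0,\qquad(\Lambda Q|r^2Q)=-m,\qquad\|\Lambda Q\|_{L^2}^2=k_2-\tfrac{d^2}4=\tfrac m2. \]
Since $LQ=-\frac4dQ^p$ and $LQ'=-\frac{d-1}{r^2}Q'$, polynomials $f(r)$ satisfy
\begin{equation}
\label{eq:forms}
\begin{aligned}
(L(fQ)|fQ)&=\int\big(f'^2Q^2-\tfrac4df^2Q^{p+1}\big),\\
(L(fQ')|fQ')&=\int\big(f'^2-\tfrac{d-1}{r^2}f^2\big)Q'^2.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:mom}
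We have
\begin{gather}
\label{eq:Klow}K\geq\frac{(d+2)^2}{4(d+3)}m,\\
\label{eq:Kup}10(d+2)K\leq m\big[3d^2+6d+8-(d-4)m\big],\qquad m\leq\frac{d^2+4}{2(d-1)}.
\end{gather}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for $\Lambda Q$ and $(r^2-m)Q$ gives $m_4-m^2\geq2m$. By Eq.~\eqref{eq:mom}, this means that
\begin{equation}
\label{eq:CS1}
(4d+6)K\geq m(m+d^2+2d+2).
\end{equation}
Let $m_*:=\frac{d(d+4)}{2(d+3)}$ and note that $\frac d2<m_*<d$. Since
\[ m_*+d^2+2d+2=\frac{(2d+3)(d+2)^2}{2(d+3)}, \]
Eq.~\eqref{eq:Klow} holds if $m\geq m_*$.

If $m<m_*$, consider $f_1:=r^2Q'+\frac{d+2}2rQ$ and $f_2:=Q'+\frac d{2m}rQ$. Both are orthogonal to $rQ$, and
\[ \|f_1\|_{L^2}^2=k_4-\tfrac{(d+2)^2}4m,\qquad\|f_2\|_{L^2}^2=\frac{d(2m-d)}{4m},\qquad(f_1|f_2)=\frac{m-d}2\neq0. \]
Hence $m>\frac d2$, and by Cauchy--Schwarz and monotonicity on $(\frac d2,d)$,
\[ \frac{k_4}m\geq\frac{(d+2)^2}4+\frac{(d-m)^2}{d(2m-d)}\geq\frac{(d+2)^2}4+\frac{(d-m_*)^2}{d(2m_*-d)}=\frac{(d+2)^2(d+4)}{4(d+3)}. \]
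This is again Eq.~\eqref{eq:Klow}.

Next, $(r^2-m)Q$ is orthogonal to $Q$, so $L$ is nonnegative on it. By Eq.~\eqref{eq:forms}, $n_4-2mn_2+m^2n_0\leq dm$. This is the first bound in Eq.~\eqref{eq:Kup}. Eliminating $K$ between this bound and Eq.~\eqref{eq:CS1} gives $2(d^2-1)m\leq(d+1)(d^2+4)$, which is the second.
\end{proof}

\subsection{Positivity of the coefficients}

\begin{lemma}
\label{lem:S0}
We have
\[ \Sigma_0-\frac{5d-7}{4(d-1)}K\geq\frac{9K}{2d(d-1)(d+2)^2}. \]
\end{lemma}

\begin{proof}
We use the trial function
\[ v:=-\frac{V}{4(d+2)},\qquad V:=r^3Q'+\frac{3(d+2)}2r^2Q. \]
It satisfies $(v|Q)=-\frac m4$. We also have $(L^{-1}(rQ')|Q)=-\frac12(rQ'|\Lambda Q)=-\frac m4$. So $L^{-1}(rQ')-v$ is orthogonal to $Q$, and $L$ is nonnegative on this function. This means that $\Sigma_0\geq2(rQ'|v)-(Lv|v)$, i.e.,
\begin{equation}
\label{eq:trial}
16(d+2)^2\Sigma_0\geq-8(d+2)(rQ'|V)-(LV|V).
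\end{equation}
From Eqs.~\eqref{eq:mom} and \eqref{eq:forms}, and from $L(r^2Q)=-\frac4dr^2Q^p-2dQ-4rQ'$, we find
\begin{align*}
(rQ'|V)&=(d+4)K-\tfrac34(d+2)^2m,\\
(L(r^3Q')|r^3Q')&=(10-d)(d+4)K,\\
(L(r^2Q)|r^3Q')&=\tfrac{2(d+4)}{d+2}n_4+d(d+2)m-4k_4=6(d+4)K-(d+2)(d+8)m,\\
(L(r^2Q)|r^2Q)&=4m-\tfrac4dn_4=\tfrac4d\big[(d+1)(d+4)m-5(d+2)K\big].
\end{align*}
The last three lines combine to
\[ d\,(LV|V)=3(d+2)^2(2d^2+7d+12)m-(28d^3+156d^2+356d+360)K. \]
Thus, Eqs.~\eqref{eq:trial} and \eqref{eq:Klow} give
\begin{align*}
16d(d+2)^2\Sigma_0&\geq4(5d^3+27d^2+73d+90)K-9(d+2)^2(d+4)m\\
&\geq4(5d^3+18d^2+10d-18)K.
\end{align*}
The claim follows from the identity
\[ (d-1)(5d^3+18d^2+10d-18)=d(d+2)^2(5d-7)+18.\qedhere \]
\end{proof}

\begin{lemma}
\label{lem:S2}
If $d\geq3$, then $\Sigma_2>\frac{2d-7}{2(d-2)}K$.
\end{lemma}

\begin{proof}
For $d=3$ the right-hand side is negative, so let $d\geq4$. Since $L_2>0$, we have $\Sigma_2\geq2(rQ'|v)-(L_2v|v)$ for $v:=(ar^3+br)Q'$ and all $a,b\in\R$. By Eq.~\eqref{eq:forms},
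\[ (L_2v|v)=(d+10)k_4a^2+2(d+4)k_2ab+(d+2)k_0b^2. \]
Optimizing in $b$ yields
\[ \Sigma_2\geq\big(2a-(d+10)a^2\big)k_4+\big(1-(d+4)a\big)^2\frac{k_2^2}{(d+2)k_0}. \]
For $d=4$, the choice $a=\frac1{14}$ gives $\Sigma_2\geq\frac47K>\frac14K$. For $d\geq5$ we take $a=\frac1{4(d-2)}$ and obtain
\[ \Sigma_2-\frac{2d-7}{2(d-2)}K\geq\frac{9(d-4)}{16(d-2)^2}\Big[\frac{(d-4)k_2^2}{(d+2)k_0}-(d-6)K\Big]. \]
The bracket is positive for $d=5,6$. For $d\geq7$, Eqs.~\eqref{eq:mom} and \eqref{eq:Kup} bound it below by $\frac{m\Psi(m)}{40d(d+2)}$, where
\[ \Psi(x):=5(d-4)\frac{(2x+d^2)^2}x-4d(d-6)\big[3d^2+6d+8-(d-4)x\big]. \]
For $0<x\leq d$ we have
\[ \Psi'(x)=(d-4)\big[20+4d(d-6)-5d^4x^{-2}\big]<0. \]
Moreover, $m\leq x_*:=\frac{d^2+4}{2(d-1)}\leq d$. So it suffices to check that $\Psi(x_*)>0$. We compute
\[ x_*\Psi(x_*)=\frac5{(d-1)^2}\Big[(d-4)(d^3+4)^2-d^3(d-6)(d+2)(d^2+4)\Big]. \]
This is positive because $(d-6)(d+2)(d^2+4)=d^3(d-4)-8d^2-16d-48$.
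\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Insert Lemmas \ref{lem:S0} and \ref{lem:S2} into Eq.~\eqref{eq:beta}.
\end{proof}

\section{Stability on warped products}
\label{sec:warped}

\noindent Let $M$ be a warped product with pole $o$. We first check that the manifolds of \cite{BDLM} satisfy Hypothesis \ref{hyp:M}. There it is assumed that $A\gtrsim r$ and that $a''/a$ is bounded on $[1,\infty)$, where $a:=A^{(d-1)/2}$. The function $a'/a$ solves a Riccati equation with bounded right-hand side on this whole half-line, so it is bounded there. Hence $A'/A$ and $A''/A$ are bounded on $[1,\infty)$. Together with $A\gtrsim r$, this bounds the curvature and gives a lower bound on the volumes of unit balls.

For $\xi=0$ our construction commutes with rotations. By uniqueness, $w_\eps(0,s)$ is radial. Its first variation is then a radial linear combination of the $\zeta_j$, hence zero. This defines the radial soliton $u_\omega=T_{(0,s)}w_\eps(0,s)$.

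Radial functions belong to $X_\eps$. So $u_\omega$ is the only radial soliton near the rescaled profile, and it depends on $(\eps,s)$ only through $\omega$. The error bound in \cite[Theorem 1.3]{BDLM} shows that the soliton constructed there lies near this profile, so it equals $u_\omega$.

The space $H^1(M)$ is the sum of the radial functions and the space $H^\perp$ of functions with vanishing spherical means. These two spaces are orthogonal for $\mc L_+$, and $H^\perp$ is orthogonal to $u_\omega$. We treat them separately.

\subsection{Radial perturbations}
The proof of Lemma \ref{lem:index} applies to radial functions, with $\xi=0$ fixed. It shows that on radial functions orthogonal to $u_\omega$, the form $\mc L_+$ has the index and the nullity of the number
\[ \mu_\eps:=\partial_s^2(s^\theta R_\eps)(0,1),\qquad\eps=\omega^{-1/2}. \]
If $p\neq p_c$, then $\mu_\eps\to\theta(\theta-1)\rho_0$, which has the sign of $p_c-p$. Proposition \ref{prop:dyn} also holds within the radial class, and this proves Remark \ref{rem:radial}.

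If $p=p_c$, then $\mu_\eps\sim\sum_{j\geq2}j(j-1)\rho_j(o)\eps^{2j}$. In particular, by Eq.~\eqref{eq:mass},
\begin{equation}
\label{eq:dmass}
\partial_\omega\|u_\omega\|_{L^2}^2=2\eps^2\mu_\eps=-2\kappa(o)\omega^{-3}+O(\omega^{-4}).
\end{equation}

\begin{lemma}
\label{lem:rad}
Let $p=p_c$. There are numbers $\gamma_j$, $j\geq2$, depending only on $d$, such that for small $\eps$, $\mu_\eps$ has the sign of the first nonzero $c_j-\gamma_jc_1^j$, if there is one. The number $\gamma_2$ is as stated in Theorem \ref{thm:warped}.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:R}, $\rho_j(o)$ is a polynomial in $c_1,\dots,c_j$ that is homogeneous of weight $j$ if $c_i$ has weight $i$. Thus
\[ \rho_j(o)=\ell_jc_j+P_j(c_1,\dots,c_{j-1}). \]
To find $\ell_j$, let $c_1=\dots=c_{j-1}=0$. Then $w_\eps-[Q]=O(\eps^{2j})$, so $R_\eps=J_\eps(z,[Q])+O(\eps^{4j})$. Since $\Theta_j=(d-1)c_j$ in this case, Eq.~\eqref{eq:JQ} gives
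\[ \ell_j=(d-1)\frac{2j+1}{d+2j}k_{2j}>0. \]
Define recursively $\gamma_j:=-\ell_j^{-1}P_j(1,\gamma_2,\dots,\gamma_{j-1})$. If $c_i=\gamma_ic_1^i$ for $2\leq i<j$, then homogeneity gives $\rho_i(o)=0$ for these $i$, and $\rho_j(o)=\ell_j(c_j-\gamma_jc_1^j)$. This proves the first claim.

At the pole, $\Ric^\circ$ and $\Weyl$ vanish. Furthermore,
\begin{align*}
S&=-2(d-1)\frac{A''}A+(d-1)(d-2)\frac{1-A'^2}{A^2}\\
&=-6d(d-1)c_1-(d-1)(d+2)(10c_2-3c_1^2)r^2+O(r^4).
\end{align*}
Hence
\[ \kappa(o)=-2d(d-1)(d+2)\beta_1(10c_2-3c_1^2)+36d^2(d-1)^2\beta_2c_1^2. \]
This gives the formula for $\gamma_2$, and the lower bound follows from Theorem \ref{thm:sign}.
\end{proof}

\begin{remark}
For $d=2$, Eq.~\eqref{eq:beta} gives $\kappa(o)=4\Sigma_0c_1^2-10Kc_2$. So the constant $b_1$, which is evaluated numerically in \cite[Section 6]{BDLM}, equals $4\Sigma_0$. Lemma \ref{lem:S0} proves that it is positive.
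\end{remark}

\subsection{Nonradial perturbations}
Let
\[ \mc K:=\frac{1-A'^2+AA''}{A^2} \]
be the difference between the tangential and the radial sectional curvature. For $a\in\R^d$, let $Y_a(x):=a\cdot x/|x|$. Differentiating the radial equation of a positive radial soliton $u$ gives
\begin{equation}
\label{eq:l1}
\mc L_+(u'Y_a)=(d-1)\mc K\,u'Y_a.
\end{equation}
Consequently, for any radial cut-off $\chi$ that is constant near the pole,
\begin{equation}
\label{eq:l1form}
\big(\mc L_+(\chi u'Y_a)\big|\chi u'Y_a\big)=\int_M\big((d-1)\mc K\chi^2+\chi'^2\big)u'^2Y_a^2\,dv_g.
\end{equation}

\begin{lemma}
\label{lem:nonrad}
Suppose that the first nonzero number among $c_j-\frac{6^j}{(2j+1)!}c_1^j$, $j\geq2$, exists, and call it $b$. Then, for large $\omega$, $\mc L_+$ is positive definite on $H^\perp$ if $b>0$ and has a negative direction in $H^\perp$ if $b<0$.
\end{lemma}

\begin{proof}
The series $r+\sum_{j\geq1}\frac{6^j}{(2j+1)!}c_1^jr^{2j+1}$ describes the constant curvature $-6c_1$, for which $\mc K=0$. So if $b$ occurs at the index $j$, then
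\[ \mc K(r)=\mc K_0r^{2j-2}+O(r^{2j}),\qquad\mc K_0:=2(j-1)(2j+1)b. \]
We pass to the rescaled variables and set
\[ w:=w_\eps(0,1),\qquad B:=D_w^2J_\eps((0,1),w),\qquad v_a:=\chi(\eps r)w'Y_a. \]
In Eqs.~\eqref{eq:l1} and \eqref{eq:l1form}, $\mc K$ then becomes $\eps^2\mc K(\eps r)$. We use Eq.~\eqref{eq:w} with $N=2j$. It shows that
\[ \eps^2\mc K(\eps r)\chi(\eps r)w'=\eps^{2j}\mc K_0r^{2j-2}[Q]'+o(\eps^{2j})\quad\text{in }L^2. \]
It also shows that $w'=O(\eps^{2j+1})$ in $L^2$ on the set where $\chi(\eps r)$ is not constant. Therefore,
\[ B(v_a,v_a)=\eps^{2j}\big(\tfrac{d-1}d\mc K_0k_{2j-2}+o(1)\big)|a|^2,\qquad|B(v_a,\phi)|\lesssim\eps^{2j}|a|\,\|\phi\| \]
for all $\phi\in H_\eps$. This settles the case $b<0$.

Let $b>0$. Every element of $H^\perp$ can be written as $v_a+\phi$ with $\phi\in H^\perp\cap X_\eps$. Such a $\phi$ is orthogonal to $[Q]^p$, so $B(\phi,\phi)\geq c\|\phi\|^2$ by Lemma \ref{lem:coer}. The cross term is at most $\frac c2\|\phi\|^2+C\eps^{4j}|a|^2$, and positivity follows.
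\end{proof}

\begin{remark}
\label{rem:allfreq}
Suppose that $\mc K\leq0$ and $\mc K\not\equiv0$. Then every positive radial soliton is unstable, for all $p$ and all $\omega>0$. Indeed, $u'$ cannot vanish on an interval, since otherwise $u$ would be constant. So Eq.~\eqref{eq:l1form} is negative when $\chi$ varies slowly and equals $1$ on a large ball, and Proposition \ref{prop:dyn} applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:warped}]
We apply Proposition \ref{prop:dyn}. If $p>p_c$, there is a radial negative direction. If $p<p_c$, the radial part of the constrained form is positive definite, and Lemma \ref{lem:nonrad} decides.

Now let $p=p_c$. If the first nonzero $c_j-\gamma_jc_1^j$ is negative, Lemma \ref{lem:rad} provides a radial negative direction. If it is positive, the radial part is positive definite, and it remains to check that $b>0$ in Lemma \ref{lem:nonrad}. For $c_1=0$ the two sequences of differences coincide. For $c_1\neq0$ we have $c_2\geq\gamma_2c_1^2>\frac3{10}c_1^2$. So $b>0$ in both cases.
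\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In the first case, $\kappa(o)>0$ by Theorem \ref{thm:sign}, and Theorem \ref{thm:stab} applies.

For the second, let $h$ be smooth, even, and positive, with $h(r)=1$ for $r\geq1$. Solve $A''=hA$ with $A(0)=0$ and $A'(0)=1$. Then $A'>1$ for $r>0$, so both sectional curvatures are negative and $A\geq r$. For $r\geq1$, $A$ is a linear combination of $e^{r}$ and $e^{-r}$. Hence \cite[Hypothesis 1.1]{BDLM} holds, with $V_{0,d}=\frac{(d-1)^2}4$. Since $h(0)=6c_1$ and $h''(0)=4(10c_2-3c_1^2)$, we obtain $c_2>\gamma_2c_1^2$ by taking $h''(0)$ large. Now apply Theorem \ref{thm:warped}.
\end{proof}

\appendix

\section{Background material}

\noindent The following lemma is standard on Euclidean domains, see \cite[Section 3.3]{Caz03}. We recall the argument because it uses only the Sobolev embedding.

\begin{lemma}
\label{lem:weak}
Every solution of Eq.~\eqref{eq:NLS} conserves the mass and is continuous with values in $L^2\cap L^{p+1}$. For each $\psi_0\in H^1(M)$ there is a solution with initial datum $\psi_0$, on a time interval whose length is bounded below in terms of $\|\psi_0\|_{H^1}$.
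\end{lemma}

\begin{proof}
Suppose that $\|\psi\|_{H^1}\leq B$ on some interval. Then $\|\partial_t\psi\|_{H^{-1}}\leq C(B)$ there. So the mass is absolutely continuous, and its derivative vanishes. Interpolation gives $\|\psi(t)-\psi(t')\|_{L^2}\leq C(B)|t-t'|^{1/2}$. Since $H^1\subset L^q$ for some $q>p+1$, $\psi$ is also H\"older continuous in $L^{p+1}$, with a constant that depends only on $B$.

For existence, let $\Pi_k$ be the spectral projection of $-\Delta$ onto $[0,k]$. The equation
\[ i\partial_t\psi_k+\Delta\psi_k+\Pi_k\big(|\psi_k|^{p-1}\psi_k\big)=0,\qquad\psi_k(0)=\Pi_k\psi_0, \]
is a locally Lipschitz ordinary differential equation in the range of $\Pi_k$. It conserves mass and energy, and the H\"older bound above applies to it. These facts keep $\|\psi_k\|_{H^1}$ below $B:=\|\psi_0\|_{H^1}+1$ for a time that depends only on $B$.

A subsequence converges weakly in $H^1$ at every time. By local compactness, the limit $\psi$ solves Eq.~\eqref{eq:NLS}. Since $\psi$ conserves the mass, the convergence is strong in $L^2$ and hence in $L^{p+1}$. The energy inequality follows by lower semicontinuity.
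\end{proof}

\end{document}
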